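\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\zero}{\mathbf{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\level}[2]{\partial^{(#2)}#1}

\begin{document}

\title[Prime $z$-ideals in $\C_0(\Omega)$]{A short construction of uncountable families of prime $z$-ideals in $\C_0(\Omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\continuum=2^{\aleph_0}$, and let $\Omega$ be a locally
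compact metrizable space whose one-point compactification has
infinite Cantor--Bendixson rank, such as $\reals$. We give a short,
self-contained proof of Pham's theorem that $\C_0(\Omega)$ has prime
$z$-ideals $P_\alpha$ ($\alpha\in\continuum$) such that:
\begin{itemize}
    \item a function lying in one $P_\alpha$ is missing from only
        finitely many;
    \item no $P_\alpha$ contains the intersection of the others.
\end{itemize}
The same construction shows that every totally ordered set of
cardinality at most $\continuum$ is the order type of a chain of
prime $z$-ideals in $\C_0(\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $\Omega$ be a locally compact space. The following notions are
due to Pham \cite{pham-radical, pham}.

\begin{definition}
A family $(P_i:\ i\in S)$ of prime ideals in $\C_0(\Omega)$, or of
prime $z$-filters on $\Omega$, is \emph{pseudo-finite} if each
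element of $\bigcup_{i\in S}P_i$ lies outside only finitely many
$P_i$. It is \emph{non-redundant} if every proper subfamily has a
strictly larger intersection.
\end{definition}

These families arose in automatic continuity. Under the Continuum
Hypothesis, the intersection $I$ of a pseudo-finite family of prime
ideals is the continuity ideal of some homomorphism from
$\C_0(\Omega)$ into a Banach algebra, provided that
$|\C_0(\Omega)/I|=\continuum$ \cite{pham-radical}. The theory is
extended to relatively compact families in \cite{pham-kernels}.

Now let $\Omega$ be metrizable, and let
$p\in\level{\Omega^\flat}{\infty}$ (the notation is explained in
\S\ref{preliminaries}). A countably infinite non-redundant
pseudo-finite family was obtained in \cite{pham-radical}. The main
theorem of \cite{pham}, its Theorem 3.9, provides one of cardinality
$\continuum$, consisting of $z$-ideals supported at $p$. Its proof
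has three stages. A general proposition produces pseudo-finite
families from ``extendible'' $z$-filters; extendibility is verified
on a prototype space $\Xi$; and the result is transferred to $\Omega$
through an embedding of $\Xi$, quoted from \cite{pham-radical}.

In \S\ref{pseudofinite} we prove the full theorem directly in
$\Omega$ (Theorem \ref{main}). We write down a decreasing family of
countable sets $T_F$, indexed by the finite subsets of $\continuum$.
We then take a maximal family of open sets, closed under finite
intersections, whose members meet every $T_F$. Pseudo-finiteness is
read off from this maximality, and primeness is automatic because our
$z$-filters come from ultrafilters. Extendibility, the embedding
lemma and the transfer are not needed. No result of
\cite{pham-radical, pham, pham-kernels} is used.

Answering a question of Mandelker \cite{mandelker}, Pham also found
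uncountable well-ordered increasing chains of prime $z$-filters on
$\reals$. By two separate arguments, he obtained increasing and
decreasing chains indexed by the ordinal $\continuum$ for all
$\Omega$ as above, and by any ordinal of cardinality $\continuum$
when $\Omega$ is uncountable and Polish \cite[\S\S4--5]{pham}. In
\S\ref{chains} the sets $T_F$ give all of these at once. Indeed, they
give every order type of cardinality at most $\continuum$, even when
$\Omega$ is countable.

Several ideas here are borrowed. The use of Sierpi\'nski's almost
disjoint sets \cite{sierpinski}, and the closure computation behind
Lemma \ref{sets}(c), come from \cite[Lemmas 3.8 and 4.1]{pham}.
Zorn's lemma is also applied in \cite[Proposition 3.6]{pham}, though
to a different object; our maximality argument is a version, for open
sets, of the usual description of minimal prime ideals (cf.\
\cite{henriksenjerison}). The tree of balls in Lemma \ref{tree} is a
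standard device in the study of countable compact spaces (cf.\
\cite{mazurkiewiczsierpinski}).

\section{Preliminary definitions and notation}
\label{preliminaries}

Our reference for rings of continuous functions is
\cite{gillmanjerison}. Scalars may be real or complex, and
$\naturals=\set{1,2,\ldots}$.

From now on $\Omega$ is a locally compact metrizable space, not
necessarily separable, with a fixed metric $d$. Its one-point
compactification is $\Omega^\flat=\Omega\cup\set{\infty}$. Put
$\level{\Omega^\flat}{0}=\Omega^\flat$, let
$\level{\Omega^\flat}{n+1}$ consist of the limit points of
$\level{\Omega^\flat}{n}$, and put
$\level{\Omega^\flat}{\infty}=\bigcap_n\level{\Omega^\flat}{n}$.

We write $\zero(f)=f^{-1}(0)$. By metrizability, the collection
$\zero[\Omega]$ of zero sets of continuous functions consists of all
closed sets. A \emph{$z$-filter} is a proper filter in the lattice
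$\zero[\Omega]$. It is \emph{prime} if, whenever it contains the
union of two closed sets, it contains one of them. An ideal $I$ of
$\C_0(\Omega)$ is a \emph{$z$-ideal} if membership of $I$ passes from
$f$ to every $g\in\C_0(\Omega)$ with $\zero(g)\supset\zero(f)$. Prime
ideals are proper. For a $z$-filter $\Pp$, we put
$\zero^{-1}[\Pp]=\set{f\in\C(\Omega):\ \zero(f)\in\Pp}$.

A prime $z$-filter is \emph{supported at} $p\in\Omega^\flat$ if its
members have intersection $\set{p}\cap\Omega$. A prime ideal is
\emph{supported at} $p$ if the zero sets of its members have this
intersection.

An \emph{ultrafilter on} $\Omega$ always means an ultrafilter of
arbitrary subsets. It \emph{converges to} $p\in\Omega^\flat$ if every
neighbourhood of $p$ in $\Omega^\flat$ contains one of its members.
The next observation is standard.

\begin{lemma}
    \label{ultra}
    Let $\U$ be an ultrafilter on $\Omega$ converging to
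    $p\in\Omega^\flat$. Then $\Pp=\U\cap\zero[\Omega]$ is a prime
    $z$-filter supported at $p$. If
    $P=\C_0(\Omega)\cap\zero^{-1}[\Pp]$ is not all of
    $\C_0(\Omega)$, then it is a prime $z$-ideal supported at $p$.
\end{lemma}
\begin{proof}
Clearly $\Pp$ is a $z$-filter and $P$ is a $z$-ideal. An ultrafilter
containing $A\cup B$ contains $A$ or $B$, and
$\zero(fg)=\zero(f)\cup\zero(g)$; this gives primeness. If
$p\in\Omega$, then each member of $\Pp$ is closed and meets every
neighbourhood of $p$, so it contains $p$. If
$q\in\Omega\setminus\set{p}$, then some $f\in\C_0(\Omega)$ with
$f(q)=1$ vanishes near $p$, and so $q\notin\zero(f)\in\Pp$.
\end{proof}

Finally, fix infinite sets $E_\alpha\subset\naturals$
($\alpha\in\continuum$), any two of which have finite intersection.
For example, take the sets
$\set{\lfloor 2^nt\rfloor:\ n\in\naturals}$ with $1\le t<2$: an
equality $\lfloor 2^nt\rfloor=\lfloor 2^mu\rfloor$ forces $m=n$ and
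$|t-u|<2^{-n}$. \emph{The letters $F$ and $G$ always denote finite
subsets of $\continuum$.}

\section{Pseudo-finite families of prime $z$-filters and prime $z$-ideals}
\label{pseudofinite}

Fix $p\in\level{\Omega^\flat}{\infty}$. Let $\Sigma$ be the countable
set of all sequences $s=(n,k_1,\ldots,k_m)$ in $\naturals$ with
$0\le m\le n$, and put $\rho(s)=n-m$. When $\rho(s)>0$, we write $sk$
for the element of $\Sigma$ obtained by appending $k\in\naturals$ to
$s$.

\begin{lemma}
    \label{tree}
    There are relatively compact open balls $B_s$ in $\Omega$, with
    centres $x_s$ ($s\in\Sigma$), such that:
    \begin{itemize}
        \item[(i)] $x_t\in B_s$ if and only if $s$ is an initial
            segment of $t$ (possibly $s=t$);
        \item[(ii)] $x_{sk}\to x_s$ as $k\to\infty$, whenever
            $\rho(s)>0$;
        \item[(iii)] each neighbourhood of $p$ contains $B_{(n)}$
            for all large $n$.
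    \end{itemize}
\end{lemma}
\begin{proof}
Put $D_r=\Omega\cap\level{\Omega^\flat}{r}$. Then $p$ and all points
of $D_{r+1}$ are limit points of $D_r$. We shall choose
$x_s\in D_{\rho(s)}$.

First take distinct points $x_{(n)}\in D_n\setminus\set{p}$
converging to $p$. This is clearly possible if $p\in\Omega$. If
$p=\infty$, then no $D_n$ is relatively compact in $\Omega$. Metric
spaces are paracompact \cite{stone}, so $\Omega$ has a locally finite
cover by relatively compact open sets. Choose $x_{(n)}\in D_n$
outside the finitely many members of the cover that contain an
earlier term. Each member then contains at most one term, so
$x_{(n)}\to\infty$.

Each $x_{(n)}$ is at positive distance from the set of the other
terms. Hence we can centre at these points pairwise disjoint,
relatively compact open balls $B_{(n)}$ of radius at most $1/n$.
Condition (iii) is clear if $p\in\Omega$. It also holds if
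$p=\infty$, since a compact subset of $\Omega$ meeting infinitely
many $B_{(n)}$ would contain a cluster point of their centres.

Given $x_s$ and $B_s$ with $\rho(s)>0$, choose distinct points
$x_{sk}\in D_{\rho(s)-1}$ in $B_s\setminus\set{x_s}$ converging to
$x_s$. Centre at them pairwise disjoint open balls
$B_{sk}\subset B_s\setminus\set{x_s}$. This completes the recursion
and gives (ii). For (i), note that $B_t\subset B_s\setminus\set{x_s}$
when $t$ properly extends $s$, while $B_s\cap B_t=\emptyset$ when
neither extends the other.
\end{proof}

The rest of the paper uses the tree only through the following lemma.

\begin{lemma}
    \label{sets}
    There are non-empty countable sets $T_F\subset\Omega$, one for
    each finite $F\subset\continuum$, and functions
    $f_\alpha\in\C_0(\Omega)$ with zero sets $Z_\alpha$
    ($\alpha\in\continuum$), such that:
    \begin{itemize}
        \item[(a)] $T_G\subset T_F$ whenever $F\subset G$;
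        \item[(b)] $T_{\set{\alpha}}\subset Z_\alpha$;
        \item[(c)] $T_{F\cup\set{\alpha}}\subset
            \overline{T_F\setminus Z_\alpha}$ whenever
            $\alpha\notin F$;
        \item[(d)] each neighbourhood of $p$ contains $T_F$ whenever
            $|F|$ is large enough.
    \end{itemize}
\end{lemma}
\begin{proof}
Say that $s=(n,k_1,\ldots,k_m)$ \emph{hits} $\alpha$ if some $k_i$
belongs to $E_\alpha$. Choose non-negative $g_s\in\C_0(\Omega)$,
positive exactly on $B_s$, with $\sum_s\|g_s\|_\infty<\infty$; a
small multiple of $d(\,\cdot\,,\Omega\setminus B_s)$ will do. Define
\[
    f_\alpha=\sum_{s\ \textrm{hits}\ \alpha}g_s,\qquad
    T_F=\set{x_s:\ \rho(s)\ge|F|\ \textrm{and $s$ hits no element of $F$}}.
\]
Each $T_F$ contains $x_{(n)}$ for large $n$, and (a) is obvious. By
(i), $f_\alpha(x_t)\neq0$ if and only if $t$ hits $\alpha$, which
gives (b). Since $T_F\subset\bigcup_{n\ge|F|}B_{(n)}$, (d) follows
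from (iii).

For (c), let $x_s\in T_{F\cup\set{\alpha}}$, so that
$\rho(s)\ge|F|+1$. For each of the infinitely many
$k\in E_\alpha\setminus\bigcup_{\beta\in F}E_\beta$, we have
$x_{sk}\in T_F\setminus Z_\alpha$. By (ii), these points converge to
$x_s$.
\end{proof}

For $\Omega=\reals$ and $p=0$, even the tree can be omitted. Let
$T_F$ consist of the sums $\sum_{k\in A}3^{-k}$, where $A$ runs over
the finite sets of integers $k>|F|$ lying outside
$\bigcup_{\beta\in F}E_\beta$, and let
$f_\alpha(x)=e^{-x^2}d(x,T_{\set{\alpha}})$, with $d$ the usual
metric. Then (c) is seen by adding $3^{-k}$ for large $k\in E_\alpha$.

\begin{theorem}[Pham]
    \label{main}
    Let $\Omega$ be a locally compact metrizable space, and let
    $p\in\level{\Omega^\flat}{\infty}$. Then $\Omega$ carries prime
    $z$-filters $\Pp_\alpha$ ($\alpha\in\continuum$), all supported
    at $p$, that form a non-redundant pseudo-finite family.

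    The sets $P_\alpha=\C_0(\Omega)\cap\zero^{-1}[\Pp_\alpha]$ are
    prime $z$-ideals supported at $p$. They too form a non-redundant
    pseudo-finite family, and
    \[
        \Big|\,\C_0(\Omega)\Big/\bigcap_{\alpha\in\continuum}P_\alpha\,\Big|=\continuum.
    \]
\end{theorem}
\begin{proof}
Take $T_F$, $f_\alpha$ and $Z_\alpha$ from Lemma \ref{sets}. Consider
the families of open sets that have $\Omega$ as a member, are closed
under finite intersections, and whose members meet every $T_F$. One
such family is $\set{\Omega}$, so by Zorn's lemma there is a maximal
one, $\V$.

Fix $\alpha\in\continuum$, and consider the sets
\[
    (V\cap T_F)\setminus Z_\alpha\qquad(V\in\V,\ \alpha\notin F).
\]
They are non-empty by (c), because $V$ is open and meets
$T_{F\cup\set{\alpha}}$. By (a), the intersection of any two contains
a third. So they all belong to some ultrafilter $\U_\alpha$ on
$\Omega$, which converges to $p$ by (d). Put
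$\Pp_\alpha=\U_\alpha\cap\zero[\Omega]$. As $Z_\alpha\notin\U_\alpha$,
we have $f_\alpha\notin P_\alpha$. By Lemma \ref{ultra}, $\Pp_\alpha$
is a prime $z$-filter and $P_\alpha$ is a prime $z$-ideal, both
supported at $p$.

\emph{Pseudo-finiteness.} Let $Z\in\Pp_\beta$ for some $\beta$. Since
$\V\subset\U_\beta$, we have $\Omega\setminus Z\notin\V$. There must
then be $V\in\V$ and $F$ with $V\cap T_F\subset Z$, for otherwise we
could enlarge $\V$ by adjoining the sets $V\setminus Z$ ($V\in\V$).
Hence $Z\in\Pp_\alpha$ for every $\alpha\notin F$. Taking
$Z=\zero(f)$ gives the same conclusion for the ideals.

\emph{Non-redundancy.} For $\beta\neq\alpha$, we have
$Z_\alpha\supset T_{\set{\alpha}}\in\U_\beta$ by (b). Thus $Z_\alpha$
belongs to every $\Pp_\beta$ except $\Pp_\alpha$, and $f_\alpha$
belongs to every $P_\beta$ except $P_\alpha$.

\emph{Cardinality.} A function in $\C_0(\Omega)$ that vanishes on the
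countable set $T_\emptyset$ lies in every $P_\alpha$. So the quotient
has at most $\continuum^{\aleph_0}=\continuum$ elements. Being a
non-zero vector space, it has at least $\continuum$.
\end{proof}

Since $\reals^\flat$ has no isolated points, the theorem applies at
each of its points.

\begin{corollary}
    For every $p\in\reals^\flat$, the algebra $\C_0(\reals)$ has a
    pseudo-finite family of $\continuum$ prime $z$-ideals supported
    at $p$, none of which contains the intersection of the others.
    \qed
\end{corollary}

\section{Chains of prime $z$-filters and prime $z$-ideals}
\label{chains}

Condition (c) of Lemma \ref{sets} allows us to pass from a prime
$z$-filter to a smaller one. We use this to build finite chains, and
then take a limit along an ultrafilter.

\begin{theorem}
    \label{chain}
    Let $\Omega$ be a locally compact metrizable space, let
    $p\in\level{\Omega^\flat}{\infty}$, and let $(L,\prec)$ be a
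    totally ordered set with $|L|\le\continuum$. Then there are prime
    $z$-filters $\Q_\alpha$ ($\alpha\in L$) on $\Omega$, supported at
    $p$, with $\Q_\alpha\subsetneq\Q_\beta$ whenever
    $\alpha\prec\beta$.

    The sets $Q_\alpha=\C_0(\Omega)\cap\zero^{-1}[\Q_\alpha]$ are
    prime $z$-ideals supported at $p$, and
    $Q_\alpha\subsetneq Q_\beta$ whenever $\alpha\prec\beta$.
\end{theorem}
\begin{proof}
Regard $L$ as a subset of the index set $\continuum$ with infinite
complement. Extend $\prec$ to a total order on $\continuum$ in which
this complement precedes $L$. Keep the notation of Lemma \ref{sets}.

Fix $G$, and write $G_\alpha=\set{\gamma\in G:\ \gamma\prec\alpha}$.
We choose ultrafilters $\U^G_\alpha$ on $\Omega$ ($\alpha\in G$),
from the top down, with
$T_{G_\alpha}\setminus Z_\alpha\in\U^G_\alpha$. For the greatest
$\alpha$, this is possible because the set is non-empty, by (c).
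Otherwise, let $\beta$ be the successor of $\alpha$ in $G$, so that
$G_\beta=G_\alpha\cup\set{\alpha}$. Each open member of $\U^G_\beta$
meets $T_{G_\beta}$, and hence meets
$T_{G_\alpha}\setminus Z_\alpha$, by (c). So we can take
$\U^G_\alpha$ to contain this last set together with all open members
of $\U^G_\beta$. Passing to complements, we see that every closed
member of $\U^G_\alpha$ belongs to $\U^G_\beta$. By transitivity,
this holds for all $\alpha\prec\beta$ in $G$.

Let $\W$ be an ultrafilter on the set of finite subsets of
$\continuum$ that contains $\set{G:\ G\supset F}$ for each $F$. For
$\alpha\in L$, define an ultrafilter on $\Omega$ by
\[
    \U_\alpha=\set{A\subset\Omega:\
    \set{G:\ \alpha\in G\ \textrm{and}\ A\in\U^G_\alpha}\in\W},
\]
and put $\Q_\alpha=\U_\alpha\cap\zero[\Omega]$. Then
$\Q_\alpha\subset\Q_\beta$ for $\alpha\prec\beta$. By (a), we have
$T_F\setminus Z_\alpha\in\U_\alpha$ whenever all elements of $F$
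precede $\alpha$. Such sets $F$ can be arbitrarily large, so
$\U_\alpha$ converges to $p$, by (d). Also $Z_\alpha\notin\U_\alpha$,
whereas $Z_\alpha\supset T_{\set{\alpha}}\in\U_\beta$ for
$\alpha\prec\beta$. Thus $f_\alpha\notin Q_\alpha$, all the
inclusions are strict, and Lemma \ref{ultra} finishes the proof.
\end{proof}

Taking $L$ to be an ordinal or its reverse, we recover Theorems 4.2,
4.5, 5.4 and 5.7 of \cite{pham}. For Theorems 4.5 and 5.7, note that
an uncountable Polish space $\Omega$ contains a Cantor set, and this
lies in $\level{\Omega^\flat}{\infty}$. If $\Omega$ is separable,
then $|\zero[\Omega]|\le\continuum$, so the bound on $|L|$ is sharp.

\begin{corollary}
    Let $\Delta\subset\reals$ be compact, possibly countable, with
    $\level{\Delta^\flat}{\infty}\neq\emptyset$. Then every order
    type of cardinality at most $\continuum$ is realized by a chain
    of prime $z$-filters on $\reals$ that all contain $\Delta$.
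\end{corollary}
\begin{proof}
Apply Theorem \ref{chain} to $\Delta$, and replace each $\Q_\alpha$
by $\set{Z\in\zero[\reals]:\ Z\cap\Delta\in\Q_\alpha}$. The
inclusions remain strict because closed subsets of $\Delta$ are
closed in $\reals$.
\end{proof}

\end{document}
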